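# Convergent Perturbation Theory for a Particle in a Box with Non-Solvable Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy of a particle between hard walls can be extracted from the weak-coupling series of a soft wall by variational resummation. Convergence has so far been observed numerically for the exactly solvable tan² wall, whose series has a finite radius of convergence. We give a modified resummation and prove that it converges for an infinite-dimensional family of walls whose series may diverge. The proof covers all levels in one dimension, including a wall for which the original method showed no evident convergence. It also covers the ground state of every plane box bounded by an analytic Jordan curve. The error in order $N$ is $O(\exp(-cN^\gamma))$ with an explicit exponent $\gamma$. For the tan² wall we also find the exact error of the original method.

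---

**1.** Variational perturbation theory [1] reaches infinite coupling by re-expanding a weak-coupling series around a trial frequency that changes with the order. This gives access to hard walls. One softens the wall, expands around the minimum of the soft potential, and removes the potential at the end. The pressure of a fluid membrane has been calculated in this way through six loops [2].

Kleinert, Chervyakov and Hamprecht [3] tested the method on a particle in a one-dimensional box with a tan² wall. Their approximations through order 16 approach the exact energy exponentially fast. This wall, however, is exactly solvable, and its series converges. Kastening [4] repeated the test through twenty loops with a very similar wall that has no known solution, and found no evident convergence. For anharmonic oscillators, Guida, Konishi and Suzuki [5] proved convergence from the analyticity of the energy in a cut plane. We know of no such analyticity result for general walls, and of no convergence proof.

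In this note we give such a proof, for a modified re-expansion which needs much less analyticity. The main result is the error bound (16). It requires neither solvability of the wall nor convergence of the series, and it holds also for non-separable plane boxes.

The re-expansion is an order-dependent mapping in the sense of Seznec and Zinn-Justin [6], and the final contour argument adapts that of [5]. The conformal transformation of a plane box to a disc is standard [7]. The new ingredients are the analyticity of the soft-wall energy in a sector wider than a half-plane, and a mapping which avoids possible level crossings at intermediate coupling.

**2.** Let the dimension be $D=1$ or $2$, with $\mathbb R^2=\mathbb C$. We describe the box as the image $x=F(w)$ of the unit ball $|w|<1$ of $\mathbb R^D$. The function $F$ is assumed holomorphic in a complex disc $|w|<r_0$, where $1<r_0\le\infty$. In addition:

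- For $D=1$, $F$ is real on the real axis, and $F'$ has no zero in that disc.
- For $D=2$, $F$ is one-to-one in the unit disc.

By the Riemann mapping theorem and Schwarz reflection, every plane domain bounded by an analytic Jordan curve is of this form.

With $\rho=1-|w|^2$ and $\sigma=|F'|^2$, we soften the walls by taking

$$H=-\Delta+\omega^2V,\qquad V=|\nabla_x\log\rho|^2=\frac{4|w|^2}{\sigma\rho^2},\tag{1}$$

with Dirichlet boundary conditions. The potential has a single quadratic minimum at $F(0)$ and diverges at the boundary. Three examples are

$$V_{\rm a}=\tan^2x,\qquad V_{\rm b}=\frac{4|x|^2}{(1-|x|^2)^2},\qquad V_{\rm c}=\frac1{(1-x)^2}+\frac1{(1+x)^2}-2.\tag{2}$$

The first is the wall of [3] and comes from $F=2\arcsin(w/\sqrt2)$. The second comes from $F=w$. The third is Kastening's wall up to scale and an additive constant. We show in Section 8 that it belongs to the family.

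Throughout, $E$ denotes the $n$th level of $H$, where $n=0,1,2,\dots$ for $D=1$ and $n=0$ for $D=2$. Its value $E^*$ at $\omega=0$ is the hard-wall energy.

**3.** Perturbation theory around the minimum gives the asymptotic series

$$E\sim\sum_{k\ge0}a_k\,\omega^{1-k},\qquad\omega\to\infty.\tag{3}$$

Each $a_k$ follows from finitely many Taylor coefficients of $V$.

We use here the harmonic approximation theorem [8]. It concerns smooth potentials $V\geq0$ with one non-degenerate zero, bounded away from zero outside its neighborhood, on $\mathbb R^D$ or on a ball with Dirichlet conditions. It states that each level divided by $\omega$ tends to the corresponding oscillator level, and that the perturbation series is asymptotic when that level is simple. By the min-max principle, our levels lie between those of two such problems that agree with (1) near the minimum. The theorem therefore applies to (1).

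It is convenient to introduce $\lambda$, $h$ and $\varepsilon$ by

$$\omega^2=\lambda(\lambda-1),\qquad h=1/\lambda,\qquad\varepsilon=E/\lambda.\tag{4}$$

The hard wall lies at $\lambda=1$, where $\varepsilon=E^*$. The series (3) becomes

$$\varepsilon\sim\sum_{k\ge0}\varepsilon_kh^k,\qquad\varepsilon_k=\sum_{i=0}^k(-1)^{k-i}\binom{(1-i)/2}{k-i}a_i.\tag{5}$$

Write the wave function as $\psi=|F'|^{1-D/2}\chi(w)$. The Schrödinger equation takes the form

$$-\Delta\chi+q\chi+4\omega^2|w|^2\rho^{-2}\chi=E\sigma\chi.\tag{6}$$

From now on $\Delta$ acts on $w$. For $D=2$ we have $q=0$, and for $D=1$ the function $q$ is $-\frac12$ times the Schwarzian derivative of $F$. The substitution $\chi=\rho^\lambda f$ removes the singular term and leaves

$$(T+hK)f=\varepsilon\,pf,\qquad T=4\,w\cdot\nabla+2D,\quad K=\rho(q-\Delta),\quad p=\rho\sigma.\tag{7}$$

The series (5) diverges already for the ground state of $V_{\rm b}$. To see this, put $\tau=-|w|^2$ and $Y=\partial_\tau\log f$. Equation (7) gives $\varepsilon=2D[1+hY(0)]$ and

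$$Y=\frac D4-\frac h2(1+\tau)\left[Y'+Y^2+\frac D2\,\frac{Y-Y(0)}{\tau}\right].\tag{8}$$

Inserting $Y=\sum_k(-h)^kY_k(\tau)$, we obtain a recursion of the Bender–Wu type [9], in which all $Y_k$ are polynomials with non-negative coefficients. Coefficient by coefficient,

$$Y_{k+1}\ge\tfrac18(1+\tau)Y_k,\qquad Y_{k+1}\ge\tfrac12(1+\tau)Y_k'.$$

Applying the first inequality $k$ times and then the second $i$ times gives $|\varepsilon_{k+i+1}|\ge\frac12\,8^{-k}(k/2)^i$. With $N=k+i+1$ and $k=\lceil N/\log N\rceil$, it follows that for large $N$

$$|\varepsilon_N|^{1/N}\ge{\rm const}\times N/\log N.\tag{9}$$

**4.** We first examine the approximations of [3]. They are obtained by substituting $\omega=c\sqrt{1-\delta}/\delta$ into $\delta E$, truncating after $\delta^N$, and setting $\delta=1$:

$$f_N(c)=\sum_{k=0}^Na_kc^{1-k}\sum_{i=0}^{N-k}(-1)^i\binom{(1-k)/2}{i}.\tag{10}$$

In our units these are twice the functions tabulated in [3].

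For $V_{\rm a}$ the levels are $E=n^2+(2n+1)\lambda$. The ground state thus has $\delta E=\delta/2+S$, where $S=[c^2(1-\delta)+\delta^2/4]^{1/2}$. The generating function of the Legendre polynomials gives

$$\partial_cS=(1-\delta)\sum_{k\ge0}P_k(c)\left(\frac{\delta}{2c}\right)^k.$$

The truncated sum telescopes at $\delta=1$, as is usual in this method [10], so that $f_N'(c)=P_N(c)/(2c)^N$. At $c=1$ we have $S=1-\delta/2$, and hence $f_N(1)=1=E^*$ for $N\ge1$. Therefore

$$E^*-f_N(c)=\int_c^1\frac{P_N(y)}{(2y)^N}\,dy.\tag{11}$$

For $N\ge2$ the rightmost minimum lies at the largest zero $c_N$ of $P_N$, and its value is strictly below $E^*$. The Mehler–Heine formula [11] states that $P_N(\cos(t/N))\to J_0(t)$ uniformly on compact sets. With $j_0$ the first positive zero of $J_0$, the substitution $y=\cos(t/N)$ in (11) gives

$$E^*-f_N(c_N)=\frac{j_0J_1(j_0)+o(1)}{2^NN^2},\qquad j_0J_1(j_0)=1.248\ldots\tag{12}$$

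For the $n$th level the error is $2n+1$ times larger. This proves the convergence observed in [3] and fixes its rate.

Since $0<P_N(y)\le(y+\sqrt{y^2-1})^N$ for $y\ge1$, Eq. (11) also shows that $f_N$ develops a plateau at $E^*$ over $1\le c\le2$. For $V_{\rm b}$ no such plateau forms. Indeed, $f_N(c)/c$ is a polynomial in $1/c$ whose coefficient of degree $N$ is $a_N$. Chebyshev's lower bound for monic polynomials then gives

$$\max_{s\le c\le2s}|f_N(c)|\ge2s\,|a_N|\,(8s)^{-N}.$$

Equation (5) implies $|\varepsilon_k|\le2^k\sum_{i\le k}|a_i|$. By (9), $|a_N|^{1/N}N^{-\gamma}$ is therefore unbounded for every $\gamma<1$. Thus the functions $f_N$ are unbounded on every sequence of windows $[s_N,2s_N]$ with $s_N=O(N^\gamma)$, $\gamma<1$.

**5.** We now change the substitution. For an integer $m\ge1$ and an exponent $1<\alpha<2$, put

$$\lambda(\delta)=\frac34+\mu^{1/m}(\mu+m^2)^{1-1/m},\qquad\mu=m^3N\,\frac{(1-\delta)^\alpha}{\delta}.\tag{13}$$

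The formula for $\mu$ is the mapping of [6], with trial frequency $m^3N$. The formula for $\lambda$ keeps $\lambda\approx\mu$ at weak coupling, but compresses the region of moderate $\mu$ into a thin wedge around the real axis.

The function $1/\lambda(\delta)$ is holomorphic at $\delta=0$ and vanishes there. On $0<\delta\le1$, $\lambda(\delta)$ decreases from infinity to $3/4$. It therefore takes the hard-wall value $1$ at a unique point $\delta_*$. We define

$$E_N=\sum_{k=0}^N\varepsilon_k\left[\lambda(\delta)^{-k}\right]_N\Big|_{\delta=\delta_*},\tag{14}$$

where $[\cdots]_N$ is the Taylor polynomial of degree $N$ in $\delta$. This is a linear combination of $a_0,\dots,a_N$, with weights depending only on $N$, $m$ and $\alpha$. For the ground state of $V_{\rm a}$ we have $\varepsilon\equiv1$, so (14) is exact in every order.

The general result is the following. *Take any $F$ and any level admitted in Section 2, and let*

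$$1<\alpha_1<\alpha_0\equiv1+\frac2\pi\arccos\frac1{r_0^2}.\tag{15}$$

*There are constants $C$ and $m_0$, depending only on $F$, $n$ and $\alpha_1$, such that for all $N\ge1$, $m\ge m_0$ and $1<\alpha\le\alpha_1$,*

$$|E_N-E^*|\le\frac{CN}{b_m}\exp\left(-b_mN^{1-1/\alpha}\right),\qquad b_m=(4m)^{-2m}.\tag{16}$$

Three consequences follow directly.

- At fixed $m\ge m_0$, the error is $O(\exp(-cN^\gamma))$ with $c>0$ and $\gamma=1-1/\alpha$. Every $\gamma<1/2$ is attained for $V_{\rm b}$, and for all plane boxes with polynomial $F$, such as the limaçon billiards of [7].
- The constant $m_0$ need not be known. The choice $m=\lceil(\log N)^{1/2}\rceil$ gives an error of at most $\exp(-N^{1-1/\alpha-o(1)})$.
- The choice $m=\lceil(\log N)^{1/3}\rceil$, $\alpha=1+1/m$ gives *one set of weights for all walls, boxes and levels of Section 2*. The error still decreases faster than every power of $N$.

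The proof occupies the next two sections.

**6.** Fix $0<\theta<\pi/2$ with $r_0^2\cos\theta>1$, and write $\zeta=\lambda-3/4$. We claim that there are positive constants $A$, $L$, $\eta$ with the following two properties. First, $\varepsilon$ is holomorphic and $|\varepsilon|\le A$ on

$$Z=\{\zeta=0\ \text{or}\ |\arg\zeta|\le\eta\}\ \cup\ \{|\zeta|\ge L,\ |\arg\zeta|\le\pi/2+\theta\}.\tag{17}$$

Second, on the latter part of $Z$ and for all $M\ge1$,

$$\Big|\varepsilon-\sum_{k<M}\varepsilon_kh^k\Big|\le A\,(AM|h|)^M.\tag{18}$$

In particular, $|\varepsilon_k|\le A(Ak)^k$, with $0^0=1$.

(i) We begin near the real axis. The identity

$$(-\Delta-|w|^2\rho^{-2})\rho^{1/2}=D\rho^{-1/2}>0$$

exhibits a positive supersolution. It implies Hardy's inequality $\int|\nabla\chi|^2\ge\int|w|^2\rho^{-2}|\chi|^2$ for $\chi\in H_0^1$. By (6), $V$ is therefore form-bounded with respect to the Dirichlet Laplacian, with relative bound at most $4$. For ${\rm Re}\,\omega^2>-1/4$, the operators $H$ thus form a holomorphic family of type (B) in $\omega^2$, with compact resolvent. Simple eigenvalues of such a family are locally holomorphic [12].

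For real $\omega^2>-1/4$ the ground state is simple by positivity. For $D=1$ all levels are simple. Indeed, the Wronskian of two eigenfunctions of equal energy is a constant, and by Hardy's inequality this constant divided by $\rho$ is integrable. Hence it is zero.

It follows that $\varepsilon$ is holomorphic near every compact interval of the ray $\lambda\ge3/4$.

(ii) For large $|\lambda|$ we solve (7) in a space of power series. Choose the unit of length so that $\sigma(0)=1$, and take $1<r<r_1<r_0$ with $r^2\cos\theta>1$. The monomials of degree $j$ are $u=w^j$ for $D=1$, and $u=w^a\bar w^b$ with $a+b=j$ for $D=2$. Let $X_t$ be the Banach algebra of series $f=\sum f_uu$ with norm

$$\|f\|_t=\sum_u|f_u|\,t^{\deg u}.$$

It contains $p$ and $\rho q$ for $t\le r_1$. On monomials,

$$Tu=(4j+2D)u,\qquad\Delta u=\kappa\,u/|w|^2,$$

where $\kappa=j(j-1)$ or $\kappa=4ab$, so that $0\le\kappa\le j^2$.

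The operator $\Lambda=T+h|w|^2\Delta$ is diagonal. For $|\arg h|\le\pi/2+\theta$, its entries satisfy

$$|4j+2D+h\kappa|\ge\max(4j+2D,\,|h|\kappa)\cos\theta.$$

Since $\Delta$ lowers the degree by two, the operator norms on $X_r$ obey

$$\|h\Delta\Lambda^{-1}\|\le\frac1{r^2\cos\theta}<1,\qquad\|T\Lambda^{-1}\|\le\frac1{\cos\theta}.\tag{19}$$

Now $T+hK=\Lambda-h\Delta+h\rho q$. For small $h$ in the sector, a Neumann series shows that this operator has an inverse which is holomorphic in $h$, with $\|T(T+hK)^{-1}\|$ uniformly bounded. The operator $T^{-1}KT^{-1}$ is bounded because $\kappa\le j^2$. Hence, in norm,

$$(T+hK)^{-1}-T^{-1}=-h\,(T^{-1}KT^{-1})\,T(T+hK)^{-1}=O(h).\tag{20}$$

(iii) Equation (7) says that $1/\varepsilon$ is an eigenvalue of $\mathcal M_h=(T+hK)^{-1}p$. Since $p(0)=1$, the operator $\mathcal M_0=T^{-1}p$ is triangular in the degree, with diagonal entries $1/(4j+2D)$. Its norm on the invariant subspace of series starting at degree $J$ is $O(1/J)$. Its non-zero spectrum therefore consists of these diagonal entries, counted with algebraic multiplicity.

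In the cases admitted in Section 2 there is only one monomial $v$ of degree $n$. Thus $1/\varepsilon_0$, with $\varepsilon_0=4n+2D$, is a simple isolated eigenvalue. By (20) and the stability of such eigenvalues [12], it continues to a simple eigenvalue $1/\varepsilon(h)$ of $\mathcal M_h$. This eigenvalue is holomorphic for small $h$ in the sector. Moreover,

$$R_h(z)=(T+hK-zp)^{-1}=(1-z\mathcal M_h)^{-1}(T+hK)^{-1}$$

is uniformly bounded on the circle $|z-\varepsilon_0|=1$. Its only singularity inside the circle is a simple pole at $\varepsilon(h)$.

For small $h>0$, the eigenvector $f\in X_r$ is real-analytic on the closed unit ball. Hence $\rho^\lambda f$ lies in $H^1_0$ and gives an eigenfunction of $H$ with energy $\lambda\varepsilon(h)$. The ratio of this energy to $\omega$ tends to $4n+2D$. By the harmonic approximation theorem, it is the $n$th level.

The functions constructed in (i) and here therefore agree. Choosing first $L$ large and then $\eta$ small proves the assertion about (17).

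(iv) It remains to prove (18). We use a scale of norms in the manner of Ovsyannikov [13]. Below, $C$ denotes constants independent of $h$, $z$, $t$, $t'$ and $M$.

On the circle $|z-\varepsilon_0|=1$, the operator $TR_0(z)=(1-zpT^{-1})^{-1}$ is bounded on $X_t$, uniformly for $r\le t\le r_1$. To see this, split off the degrees below a large fixed $J$. On the remaining degrees $\|zpT^{-1}\|\le1/2$, and the finite block is triangular with diagonal entries bounded away from zero.

We also have $\|Kf\|_t\le C\|T^2f\|_t$. Furthermore, $j(t'/t)^j\le t/(t-t')$ gives $\|Tf\|_{t'}\le C\|f\|_t/(t-t')$. Together these yield

$$\|KR_0f\|_{t'}\le\frac{C\|f\|_t}{t-t'},\qquad r\le t'<t\le r_1.$$

Passing from $r_1$ to $r$ in $M$ equal steps, we obtain $\|(KR_0)^Mv\|_r\le C(CM)^M$. We insert this into

$$R_hv=\sum_{k<M}(-h)^kR_0(KR_0)^kv+(-h)^MR_h(KR_0)^Mv.\tag{21}$$

Let $g_h(z)$ be the coefficient of the monomial $v$ in $R_h(z)v$. By triangularity, $g_0(z)=1/(\varepsilon_0-z)$. Since the pole is simple,

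$$\varepsilon(h)=\frac{\oint z\,g_h(z)\,dz}{\oint g_h(z)\,dz}.\tag{22}$$

By (21), numerator and denominator have expansions with bounds of the form (18). The denominator tends to $-2\pi i$ as $h\to0$.

Let $\phi_M$ be the quotient of the two expansions truncated after $h^{M-1}$. For a large constant $C'$, it is holomorphic on $|h|\le1/(C'M)$ and bounded there uniformly in $M$. In the part of this disc within the sector, it differs from $\varepsilon$ by at most $C(CM|h|)^M$. Its first $M$ Taylor coefficients are therefore the $\varepsilon_k$ of (5).

Cauchy's estimate bounds the $k$th Taylor coefficient of $\phi_M$ by $C(C'M)^k$. Summing the tail gives (18) for $|h|\le1/(2C'M)$. For larger $|h|$, (18) follows by bounding each term on its left side separately. This proves the claim.

**7.** We can now derive (16). Choose $\theta$ with $\alpha_1\pi/2<\pi/2+\theta<\alpha_0\pi/2$, and set $\beta=\pi/2+\theta-\alpha_1\pi/2$. Consider the two functions

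$$G(\delta)=\varepsilon\big|_{\lambda=\lambda(\delta)},\qquad Q(\delta)=\sum_{k=0}^N\varepsilon_k\,\lambda(\delta)^{-k}.$$

Then $E^*=G(\delta_*)$ and $E_N=[Q]_N(\delta_*)$. All conditions "for large $m$" below are independent of $N$ and $\alpha$, and they determine $m_0$.

On the wedge $W=\{0<|\delta|\le1,\ |\arg\delta|\le\beta\}$ we have $|\arg\mu|\le\pi/2+\theta$. There are two cases for $\zeta=\mu^{1/m}(\mu+m^2)^{1-1/m}$.

- If $|\mu|\le m$, then $|\arg\zeta|\le\pi/m+\arcsin(1/m)$. This is at most $\eta$ for large $m$.
- If $|\mu|\ge m$, then $|\arg\zeta|\le|\arg\mu|$. Also $|\mu+m^2|\ge|\mu|\cos\theta$, so that $|\zeta|\ge m\cos\theta\ge L$ for large $m$.

In both cases $\zeta\in Z$. Thus $G$ is continuous on $W$, holomorphic in its interior, and bounded by $A$.

Next consider the set $U=\{|\delta|\le1,\ |1-\delta|\ge\sin\beta\}$. It contains a neighborhood of the origin, the two straight edges of $W$, and the rest of the unit disc outside $W$. On $U$ we have $|\mu|\ge m^3N\sin^2\beta/|\delta|$. For large $m$, the expression $\lambda=\frac34+\mu(1+m^2/\mu)^{1-1/m}$ shows that $1/\lambda$ is holomorphic on $U$, and that

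$$|\lambda|\ge|\mu|/2\ge2A(N+1)/|\delta|.$$

Equation (18) then gives

$$|Q|\le2A\ \text{ on }U,\qquad|G-Q|\le A|\delta|^{N+1}\ \text{ on }U\cap W.\tag{23}$$

By Cauchy's formula on a small circle around the origin,

$$E_N=\frac1{2\pi i}\oint Q(\delta)\,\mathcal K(\delta)\,d\delta,\qquad\mathcal K(\delta)=\frac{(\delta_*/\delta)^{N+1}}{\delta_*-\delta}.$$

On the part of the circle inside $W$, write $Q=G+(Q-G)$. The contribution of $Q-G$ vanishes as the circle shrinks, by (23). Push the two remaining arcs out to the unit circle. The arc carrying $G$ crosses the pole at $\delta_*$, which contributes $G(\delta_*)$. Hence

$$2\pi i\,(E_N-E^*)=\int_{\Gamma_1}G\mathcal K\,d\delta+\int_{\Gamma_2}Q\mathcal K\,d\delta+\int_{\Gamma_3}(Q-G)\mathcal K\,d\delta.\tag{24}$$

Here $\Gamma_1$ and $\Gamma_2$ are the counterclockwise arcs of the unit circle inside and outside $W$. The path $\Gamma_3$ runs inward along $\arg\delta=-\beta$ and outward along $\arg\delta=\beta$.

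On the unit circle, $|\mathcal K|\le\delta_*^{N+1}/(1-\delta_*)$. On $\Gamma_3$, we have $|\delta_*-\delta|\ge\delta_*\sin\beta$. With (23), this gives

$$|E_N-E^*|\le A\left(2+\frac1{\pi\sin\beta}\right)\frac{\delta_*^N}{1-\delta_*}.\tag{25}$$

Finally we locate $\delta_*$. The corresponding value $\mu_*$ solves $\mu_*(\mu_*+m^2)^{m-1}=4^{-m}$, so that

$$2m^2(8m^2)^{-m}\le\mu_*\le1/4.$$

In the relation $(1-\delta_*)^\alpha=\mu_*\delta_*/(m^3N)$, the upper bound gives $\delta_*\ge1/2$. The lower bound then gives $(1-\delta_*)^\alpha\ge b_m/N$, and therefore $1-\delta_*\ge b_mN^{-1/\alpha}$. Inserting this into (25) proves (16).

**8.** We still have to show that Kastening's wall belongs to the family (1). Put $y^2=(3-x^2)/2$ and $y_0=\sqrt{3/2}$. Integrating $d\log\rho=-\sqrt{V_{\rm c}}\,dx$ from $x=0$ gives

$$1-w^2=\nu\,g(y),\qquad g(y)=e^{2y}\,\frac{y-1}{y+1},\qquad\nu=\frac1{g(y_0)}=(5+2\sqrt6)e^{-\sqrt6}=0.854\ldots$$

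Since $g'=2y^2e^{2y}/(y+1)^2$, the only critical value of $g$ is $-1$. Its only finite asymptotic value is $0$. As a function of $w^2$, $y$ can therefore be continued along every path that avoids $1$ and $1+\nu$. Our branch is regular at $w^2=1$, where $y=1$. It is thus holomorphic and one-to-one in the disc $|w^2|<1+\nu$.

This branch omits the value $0$, which would require $w^2=1+\nu$. It also omits $-y_0$, which would require $w^2=1-\nu^2$, where our branch lies between $1$ and $y_0$. Consequently $x^2=3-2y^2$ has only the simple zero $w^2=0$, and its derivative with respect to $w^2$ never vanishes. Hence $x=F(w)$ is holomorphic with $F'\ne0$ for $|w|^2<1+\nu$.

Equation (15) now gives $\alpha_0>8/5$. For every level of this wall, the approximations (14) with $\alpha=8/5$ and fixed large $m$ satisfy

$$|E_N-E^*|=O\big(\exp(-cN^{3/8})\big).\tag{26}$$

Kastening suggested that the poor behavior of the original method might come from a strong-coupling expansion of the wrong form, or from one with zero radius of convergence [4]. Section 6(i) excludes both possibilities, since $E$ is holomorphic in $\omega^2$ at the hard wall.

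The constants in (16) are crude, and we make no claim about the accuracy of (14) in low orders. The proof does not cover plane boxes with corners, general boxes in three dimensions, or the membrane itself.
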